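# Massive gravity from the $\mathcal N=4$ spinning particle beyond Ricci-flat backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BRST quantization of the massive $\mathcal N=4$ spinning particle has so far been consistent only on Ricci-flat spacetimes. We remove this restriction by deforming the supercharges on the same Hilbert space. For an arbitrary Laplace-type Hamiltonian and a general class of supercharges, we find necessary and sufficient conditions for nilpotency in any dimension $d\ge3$. The metric must solve Einstein's equations with a scalar source, and $1/m^2$ must obey a linear differential equation. The solutions include all Einstein spaces, where the model gives the Fierz-Pauli theory with cosmological constant and its partially massless point. They also include non-Einstein backgrounds: all solutions of a family of scalar-gravity theories with two exponential potentials, and any compact time interval of an FLRW universe obeying the strict null energy condition. On these backgrounds the graviton has a position-dependent mass, propagates causally, and carries five polarizations in four dimensions.

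## 1 Introduction

A massive spin two field is very sensitive to the geometry on which it propagates. The Fierz-Pauli (FP) theory [1] extends consistently to Einstein spaces [2]. Its helicity-zero mode has a positive kinetic term above the Higuchi bound [3] and disappears at the bound, where the field is partially massless [4]. A Stückelberg formulation on (A)dS was given in [5]. Buchbinder, Krykhtin and Lavrov extended it to Einstein spaces using a BRST operator built from bosonic oscillators [6].

Less is known away from Einstein spaces. Couplings to a background dilaton were examined in [2]. Linearizing dRGT gravity [7] gives equations with five degrees of freedom on arbitrary metrics [8, 9], but their characteristics are in general not those of the background metric.

The worldline approach turns the question of admissible backgrounds into the nilpotency of a BRST charge on a reduced Hilbert space. Yang-Mills theory was obtained in this way from the $\mathcal N=2$ particle [10], and Einstein gravity and the NS-NS sector from the $\mathcal N=4$ particle [11]. Fecit [12] gave a mass to the $\mathcal N=4$ model by dimensional reduction and found that his charge is nilpotent only if $R_{\mu\nu}=0$. He left open both a nonzero cosmological constant and the partially massless graviton. The restriction persists in the path integral of [13] and in the recent account [14].

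In this work we solve both problems and then go beyond Einstein spaces. The supercharges of [12] are minimally covariantized, and this is the origin of the obstruction. We allow them to contain further algebraic terms, let the Hamiltonian be any Laplace-type operator, and determine all nilpotent charges in the resulting class. On Einstein spaces the spacetime theory we obtain is the known one [5, 6], and what is new is its realization by the spinning particle. The classification and the general non-Einstein families are, to our knowledge, new as field theory results too.

Section 2 describes the model and its states. Section 3 derives the nilpotency conditions. Section 4 solves them on Einstein, Einstein-scalar and cosmological backgrounds, and section 5 concludes.

## 2 The massive $\mathcal N=4$ spinning particle

We work on a connected Lorentzian manifold of dimension $d\ge3$, with mostly plus signature and $[\nabla_\mu,\nabla_\nu]V_\lambda=R_{\mu\nu\lambda\sigma}V^\sigma$. Brackets on indices have unit weight, $h=h^\mu{}_\mu$, and
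$$
\tilde h_{\mu\nu}:=h_{\mu\nu}-\tfrac12g_{\mu\nu}h,\qquad (L\varepsilon)_{\mu\nu}:=2\nabla_{(\mu}\varepsilon_{\nu)},\qquad \kappa:=\sqrt{\tfrac{2(d-1)}{d-2}} .
$$

The wavefunctions of [12] depend on $x$, on fermions $\psi_i^\mu,\theta_i$ with $i=1,2$, on commuting superghosts $\gamma_i,\beta_i$ of ghost number $\pm1$, and on the anticommuting ghost $c$. We write $\bar\psi=\partial/\partial\psi$, $\bar\theta=\partial/\partial\theta$ and $b=\partial/\partial c$. The flat BRST charge is
$$
\mathcal Q=c\,(\Box-m^2)-iS^\mu\partial_\mu+m\rho-Mb, \tag{2.1}
$$
where
$$
S^\mu=\gamma_i\bar\psi^{i\mu}-\psi_i^\mu\partial_{\beta_i},\qquad \rho=\gamma_i\bar\theta^i-\theta_i\partial_{\beta_i},\qquad M=\gamma_i\partial_{\beta_i}.
$$

The reduced Hilbert space $\mathcal H_{\rm red}$ consists of the states with one oscillator of each flavor that are annihilated by
$$
\mathcal Y=\psi_1\!\cdot\!\bar\psi^2+\theta_1\bar\theta^2+\gamma_1\partial_{\gamma_2}+\beta_1\partial_{\beta_2},\qquad
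\mathcal Tr=\bar\psi^1\!\cdot\!\bar\psi^2+\bar\theta^1\bar\theta^2+\partial_{\gamma_1}\partial_{\beta_2}-\partial_{\gamma_2}\partial_{\beta_1}.
$$
It is spanned by the following states of ghost number $-1,0,+1$ and by their products with $c$:
$$
\begin{aligned}
|\varepsilon,\Sigma\rangle_-&=i\varepsilon_\mu(\psi_1^\mu\beta_2-\psi_2^\mu\beta_1)+\Sigma(\theta_1\beta_2-\theta_2\beta_1),\\
|h,A,\varphi\rangle_0&=h_{\mu\nu}\psi_1^\mu\psi_2^\nu+\tfrac h2(\gamma_1\beta_2-\gamma_2\beta_1)-iA_\mu(\theta_1\psi_2^\mu+\psi_1^\mu\theta_2)+\tfrac{2\sqrt\eta}{\kappa}\varphi\,\Omega,\\
|\varepsilon,\Sigma\rangle_+&=M|\varepsilon,\Sigma\rangle_- .
\end{aligned}\tag{2.2}
$$
Here $h_{\mu\nu}$ is symmetric and
$$
\Omega:=\theta_1\theta_2-\tfrac1{d-2}\left(\psi_1\!\cdot\!\psi_2+\gamma_1\beta_2-\gamma_2\beta_1\right).
$$
This basis separates the Stückelberg scalar $\varphi$ from the trace of the graviton. The sign $\eta=\pm1$ is a choice of reality condition for $\varphi$, with $\eta=1$ in [12]. The operator
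$$
\Pi:=\Omega\,\bar\theta^2\bar\theta^1 \tag{2.3}
$$
projects $\mathcal H_{\rm red}$ onto the $\varphi$ component.

For any vector $v$, differentiating the monomials in (2.2) gives
$$
\begin{aligned}
-iv\!\cdot\! S\,|\varepsilon,\Sigma\rangle_-&=|2v_{(\mu}\varepsilon_{\nu)},\,v\Sigma,\,0\rangle_0, &
-iv\!\cdot\! S\,|h,A,\varphi\rangle_0&=|\tilde h v,\,v\!\cdot\! A\rangle_+,\\
\rho\,|\varepsilon,\Sigma\rangle_-&=\big|\tfrac{2}{d-2}g\Sigma,\,-\varepsilon,\,\tfrac{\kappa}{\sqrt\eta}\Sigma\big\rangle_0, &
\rho\,|h,A,\varphi\rangle_0&=|A,\,\tfrac h2-\kappa\sqrt\eta\,\varphi\rangle_+ .
\end{aligned}\tag{2.4}
$$
Both operators annihilate $|\,\cdot\,\rangle_+$, and $M$ annihilates $|\,\cdot\,\rangle_0$ and $|\,\cdot\,\rangle_+$.

We abbreviate $F=(h,A,\varphi)$ and $\Lambda=(\varepsilon,\Sigma)$. Formal adjoints are taken with respect to the pairings
$$
\langle F,F\rangle=\tfrac12h^{\mu\nu}\tilde h_{\mu\nu}+A^2+\eta\varphi^2,\qquad \langle\Lambda,\Lambda\rangle=\varepsilon^2+\Sigma^2 . \tag{2.5}
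$$

## 3 BRST quantization on a curved background

### 3.1 The deformed BRST charge

We keep the structure of (2.1),
$$
\mathcal Q=c\,\mathcal D+\boldsymbol\nabla-Mb , \tag{3.1}
$$
where $\mathcal D$ and $\boldsymbol\nabla$ act on the states (2.2) and have ghost number $0$ and $1$. The supercharge term is
$$
\boldsymbol\nabla|\Lambda\rangle_-=|K\Lambda\rangle_0,\qquad \boldsymbol\nabla|F\rangle_0=-|K^\dagger F\rangle_+,\qquad \boldsymbol\nabla|\Lambda\rangle_+=0,
$$
with
$$
\begin{aligned}
K\Lambda&=\big(L\varepsilon+Y\Sigma,\ \ \partial\Sigma+w\Sigma-m\varepsilon,\ \ u\!\cdot\!\varepsilon+s\Sigma\big),\\
K^\dagger F&=\big(-\nabla\!\cdot\!\tilde h-mA+\eta u\varphi,\ \ \tfrac12\tilde Y^{\mu\nu}h_{\mu\nu}-\nabla\!\cdot\! A+w\!\cdot\! A+\eta s\varphi\big).
\end{aligned}\tag{3.2}
$$
The symmetric tensor $Y$, the one-forms $w,u$ and the functions $s,m$ are real, smooth and arbitrary, except that $m$ vanishes nowhere. By (2.4), the supercharges of [12] correspond to constant $m$, $Y=\frac{2m}{d-2}g$, $w=u=0$ and $s=\kappa m$.

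Equation (3.2) is the most general real algebraic deformation of $-iS^\mu\nabla_\mu$ with two properties: $\varepsilon$ acts on $h_{\mu\nu}$ as a linearized diffeomorphism, and it shifts $A_\mu$ by a multiple of itself. Every Lorentz-invariant deformation has these properties.

On the fields $F$, the Hamiltonian $\mathcal D$ is any real, formally self-adjoint operator of Laplace type,
$$
P=\nabla^2+B^\mu\nabla_\mu+\text{algebraic terms}. \tag{3.3}
$$
This is what a point particle with kinetic term $p^2$ requires. No assumption is made on the lower-order terms.

Since $M\boldsymbol\nabla=\boldsymbol\nabla M=0$ on $\mathcal H_{\rm red}$, for a $c$-independent state $\chi$ we have
$$
\mathcal Q^2\chi=(\boldsymbol\nabla^2-M\mathcal D)\chi+c\,[\mathcal D,\boldsymbol\nabla]\chi,\qquad \mathcal Q^2(c\chi)=c\,(\boldsymbol\nabla^2-\mathcal DM)\chi .
$$
Nilpotency therefore fixes $\mathcal D$ on both $|\Lambda\rangle_\pm$ to be $P_{\rm gh}:=-K^\dagger K$. The commutator then gives
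$$
PK=KP_{\rm gh} \tag{3.4}
$$
and the adjoint of this equation. Thus (3.4) is the only remaining condition. The same relation underlies the treatment of linear gauge theories in [15].

Using $\nabla\cdot\widetilde{L\varepsilon}=(\nabla^2+{\rm Ric})\varepsilon$, one finds
$$
P_{\rm gh}\Lambda=\Big((\nabla^2+X)\varepsilon+Z\,\partial\Sigma+j\Sigma,\ \ (\nabla^2+n)\Sigma-Z^{\mu\nu}\nabla_\mu\varepsilon_\nu+(j-\nabla\!\cdot\! Z)\!\cdot\!\varepsilon\Big), \tag{3.5}
$$
where
$$
\begin{aligned}
Z&=\tilde Y+mg, & X&={\rm Ric}-m^2g-\eta\,u\otimes u,\\
j&=\nabla\!\cdot\!\tilde Y+mw-\eta su, & n&=\nabla\!\cdot\! w-w^2-\tfrac12\tilde Y^{\mu\nu}Y_{\mu\nu}-\eta s^2 .
\end{aligned}
$$
We now solve (3.4) order by order in derivatives of $\Lambda$. Operator blocks are labeled by output and input, so that $B_{Ah}$ maps $h$ to $A$.

### 3.2 Obstructions with two derivatives

The third-order terms of (3.4) cancel. Self-adjointness makes $B(p)=B^\mu p_\mu$ antisymmetric for the pairing (2.5). The second-order terms are
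$$
\begin{aligned}
B(p)\,(2p_{(\mu}\varepsilon_{\nu)},0,0)&=(0,\,-p\,Z(p,\varepsilon),\,0),\\
B(p)\,(0,p,0)&=(2p_{(\mu}(Zp)_{\nu)},\,0,\,0).
\end{aligned}\tag{3.6}
$$

A tensor that is symmetric in one pair of indices and antisymmetric in an overlapping pair vanishes. The first line therefore has the unique solution
$$
B_{hh}=B_{\varphi h}=0,\qquad B_{Ah}(p)h=-\tfrac12\,p\,Z^{\mu\nu}h_{\mu\nu}.
$$
By antisymmetry, the trace reverse of $B_{hA}(p)A$ is $(p\cdot A)Z$. The second line of (3.6) then requires
$$
p^2Z_{\mu\nu}=2p_{(\mu}(Zp)_{\nu)}-g_{\mu\nu}Z(p,p).
$$
Take $p$ null. The first term on the right has rank at most $2<d$, so $Z(p,p)=0$, and then $Zp=0$. Null vectors span the tangent space, so $Z=0$. Hence
$$
Y=\tfrac{2m}{d-2}\,g,\qquad j=mw-\partial m-\eta su,\qquad n=\nabla\!\cdot\! w-w^2+\tfrac{d}{d-2}m^2-\eta s^2 . \tag{3.7}
$$

What remains of (3.6) is $B_{AA}(p)p=B_{\varphi A}(p)p=0$. The surviving blocks of $B$ are therefore given by a three-form $\Theta$ and a two-form $\vartheta$:
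$$
(B_{AA}A)_\mu=\Theta_{\mu\nu\rho}p^\nu A^\rho,\qquad B_{\varphi A}A=\vartheta^{\nu\rho}p_\nu A_\rho,\qquad (B_{A\varphi}\varphi)_\mu=\eta\,\vartheta_{\mu\nu}p^\nu\varphi .
$$

### 3.3 Obstructions with one derivative

The algebraic terms of $P$ produce only the symmetric part of $\nabla_\nu\varepsilon_\rho$. The coefficients of $\nabla_{[\nu}\varepsilon_{\rho]}$ in the $\varphi$ and $A$ components of (3.4) must then vanish by themselves:
$$
m\,\vartheta_{\nu\rho}=2\nabla_{[\nu}u_{\rho]},\qquad g_{\mu[\nu}(2\partial m-j)_{\rho]}-m\,\Theta_{\mu\nu\rho}+\eta\,\vartheta_{\mu[\nu}u_{\rho]}=0 . \tag{3.8}
$$

Contract the second equation with $\ell^\mu\ell^\nu e^\rho$, where $\ell$ is null and $e\cdot\ell=0$. This gives $(u\cdot\ell)\,\vartheta(\ell,e)=0$. At a point where $u\neq0$, the null vectors with $u\cdot\ell\ne0$ are dense in the null cone, so $\vartheta(\ell,\cdot)=\alpha(\ell)\,\ell$ for every null $\ell$. Antisymmetry gives $\alpha(\ell)=-\alpha(\ell')$ for any two distinct null directions. There are at least three such directions, so $\alpha=0$ and $\vartheta=0$.

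In the interior of the set $u=0$, the first equation of (3.8) also gives $\vartheta=0$. By continuity $\vartheta$ vanishes everywhere, and $u$ is closed. The totally antisymmetric part and the trace of the second equation now give $\Theta=0$ and $j=2\partial m$. Defining the function $k$ by $s=\eta km$, we have
$$
B=0,\qquad \nabla_{[\mu}u_{\nu]}=0,\qquad w=3\,\frac{\partial m}{m}+ku . \tag{3.9}
$$

Denote the algebraic blocks of $P$ by $U_{hA},U_{AA},\dots$, with $U:=U_{\varphi\varphi}$. Write $P_{hh}=-\Delta_L+U_{hh}$, where
$$
\Delta_Lh_{\mu\nu}=-\nabla^2h_{\mu\nu}-2R_{\mu\rho\nu\sigma}h^{\rho\sigma}+2R_{\rho(\mu}h_{\nu)}{}^\rho .
$$
The variation of the Ricci tensor is $2\,\delta{\rm Ric}=\Delta_Lh+L(\nabla\cdot\tilde h)$. For $h=L\varepsilon$ it gives the identity
$$
L(\nabla^2+{\rm Ric})\varepsilon=-\Delta_LL\varepsilon+2\mathcal L_\varepsilon{\rm Ric}.
$$
Since $u$ is closed, we also have $L\big(u\,(u\cdot\varepsilon)\big)=\mathcal L_\varepsilon(u\otimes u)+2(u\cdot\varepsilon)\nabla u$. The six blocks of (3.4) are then
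$$
\begin{aligned}
(h\varepsilon):\ \ &U_{hh}L\varepsilon-mU_{hA}\varepsilon+U_{h\varphi}\,u\!\cdot\!\varepsilon=\mathcal L_\varepsilon(2{\rm Ric}-\eta u\otimes u)-m^2L\varepsilon\\
&\hspace{11em}-4m\,\varepsilon_{(\mu}\partial_{\nu)}m-2\eta(u\!\cdot\!\varepsilon)\nabla u+Y\,j\!\cdot\!\varepsilon,\\
(A\varepsilon):\ \ &U_{Ah}L\varepsilon-(\nabla^2+U_{AA})(m\varepsilon)+U_{A\varphi}\,u\!\cdot\!\varepsilon=(\partial+w)(j\!\cdot\!\varepsilon)-m(\nabla^2+X)\varepsilon,\\
(\varphi\varepsilon):\ \ &U_{\varphi h}L\varepsilon-mU_{\varphi A}\varepsilon+(\nabla^2+U)(u\!\cdot\!\varepsilon)=u\!\cdot\!(\nabla^2+X)\varepsilon+s\,j\!\cdot\!\varepsilon,\\
(h\Sigma):\ \ &P_{hh}(Y\Sigma)+U_{hA}(\partial+w)\Sigma+U_{h\varphi}s\Sigma=L(j\Sigma)+Y(\nabla^2+n)\Sigma,\\
(A\Sigma):\ \ &U_{Ah}Y\Sigma+(\nabla^2+U_{AA})(\partial+w)\Sigma+U_{A\varphi}s\Sigma=(\partial+w)(\nabla^2+n)\Sigma-mj\Sigma,\\
(\varphi\Sigma):\ \ &U_{\varphi h}Y\Sigma+U_{\varphi A}(\partial+w)\Sigma+(\nabla^2+U)(s\Sigma)=u\!\cdot\! j\,\Sigma+s(\nabla^2+n)\Sigma .
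\end{aligned}
$$

In $(h\varepsilon)$, the antisymmetric part of $\nabla\varepsilon$ drops out exactly when $2{\rm Ric}-\eta u\otimes u$ commutes with all Lorentz generators. This means that, for some function $\lambda$,
$$
R_{\mu\nu}=\lambda\,g_{\mu\nu}+\tfrac\eta2\,u_\mu u_\nu . \tag{3.10}
$$
The symmetric part gives $U_{hh}=2\lambda-m^2$.

The one-derivative terms of $(A\varepsilon)$, $(\varphi\varepsilon)$, $(A\Sigma)$ and $(\varphi\Sigma)$ determine $U_{Ah}$, $U_{\varphi h}$, $U_{AA}$ and $U_{\varphi A}$ respectively. Self-adjointness determines the transposed blocks. The result is
$$
\begin{aligned}
(PF)_{\mu\nu}&=(-\Delta_L+2\lambda-m^2)h_{\mu\nu}+4A_{(\mu}\partial_{\nu)}m-2\eta\varphi\nabla_\mu u_\nu-\tfrac{2}{d-2}g_{\mu\nu}(2A\!\cdot\!\partial m-\eta\varphi\nabla\!\cdot\! u),\\
(PF)_\mu&=(\nabla^2+n)A_\mu-(R_{\mu\nu}+2\nabla_\nu w_\mu)A^\nu+2h_{\mu\nu}\partial^\nu m-2\eta\varphi\,\partial_\mu s,\\
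(PF)_\varphi&=(\nabla^2+U)\varphi-h^{\mu\nu}\nabla_\mu u_\nu-2A\!\cdot\!\partial s .
\end{aligned}\tag{3.11}
$$
The block $U_{AA}$ is symmetric exactly when $w$ is closed, which by (3.9) means
$$
\partial_{[\mu}k\;u_{\nu]}=0 . \tag{3.12}
$$
Finally, $\Delta_L(fg)=-g\nabla^2f$ for any function $f$. Both sides of the one-derivative part of $(h\Sigma)$ therefore equal $4\partial_{(\mu}m\,\partial_{\nu)}\Sigma$.

### 3.4 Obstructions without derivatives

We insert (3.11) in the six blocks. It is convenient to define
$$
W_{\mu\nu}:=2\nabla_\mu\nabla_\nu m+km\nabla_\mu u_\nu-2w_{(\mu}\partial_{\nu)}m,\qquad 2T:=\nabla^2m+m(n+m^2-2\lambda).
$$

- In $(h\varepsilon)$ all terms cancel except
$$
(d-2)\,\partial_\mu\lambda=\eta\,u_\mu\nabla\!\cdot\! u . \tag{3.13}
$$
This is the contracted Bianchi identity of (3.10), so it is not a new condition.

- The block $(A\varepsilon)$ reads
$$
m(U_{AA})_{\mu\nu}=mX_{\mu\nu}-g_{\mu\nu}\nabla^2m-2\nabla_\mu\nabla_\nu m-2w_\mu\partial_\nu m-2\eta\,\partial_\mu s\,u_\nu .
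$$
Substituting $U_{AA}$, equation (3.10) and the derivative of $mw=3\partial m+\eta su$ turns it into $W_{\mu\nu}=Tg_{\mu\nu}$.

- The block $(h\Sigma)$ becomes $(d-2)W_{\mu\nu}=(W^\rho{}_\rho-2T)g_{\mu\nu}$, which follows from $W=Tg$.

- The block $(A\Sigma)$ reads
$$
\tfrac{4m}{d-2}\partial m+\nabla^2w+U_{AA}w-\eta\,\partial(s^2)=\partial n+nw-2m\,\partial m .
$$
For closed $w$ one has $\nabla^2w+U_{AA}w=\partial(\nabla\cdot w-w^2)+nw$. The equation then holds identically by (3.7).

- Using $\nabla^2u=\partial\nabla\cdot u+{\rm Ric}\,u$, the blocks $(\varphi\varepsilon)$ and $(\varphi\Sigma)$ give
$$
\partial_\mu\nabla\!\cdot\! u+2\eta m^2\partial_\mu k+(U+m^2+\eta u^2)\,u_\mu=0, \tag{3.14}
$$
$$
sU=sn+2u\!\cdot\!\partial m+\tfrac{2m}{d-2}\nabla\!\cdot\! u+2w\!\cdot\!\partial s-\nabla^2s . \tag{3.15}
$$

The condition $W=Tg$ becomes linear in the variable $z:=m^{-2}$. Set
$$
\begin{aligned}
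E_{\mu\nu}&:=\nabla_\mu\nabla_\nu z-kz\nabla_\mu u_\nu-k\,u_{(\mu}\partial_{\nu)}z,\\
2(d-1)\,\tau&:=k\,u\!\cdot\!\partial z+z\left(u\!\cdot\!\partial k-k\nabla\!\cdot\! u-k^2u^2-2\lambda\right)+\kappa^2-\eta k^2 .
\end{aligned}
$$
Substituting $w=-\frac32\partial z/z+ku$, the terms quadratic in $\partial z$ cancel. One obtains $W=-m^3E$ and $T=m^3\big[(d-1)\tau-E^\rho{}_\rho\big]$. Hence $W=Tg$ is equivalent to the *mass equation*
$$
E_{\mu\nu}=\tau\,g_{\mu\nu}. \tag{3.16}
$$

Where $u\ne0$, equations (3.14) and (3.15) do not restrict the background. Indeed, (3.12) and the curl of (3.13) show that $\partial k$ and $\partial\nabla\cdot u$ are parallel to $u$, so (3.14) simply defines $U$. With this $U$, the operator $\mathcal R=PK-KP_{\rm gh}$ can only have the form $\mathcal R\Lambda=(0,0,r\Sigma)$ for some function $r$. But $K^\dagger\mathcal R=K^\dagger PK+P_{\rm gh}^2$ is self-adjoint, while $K^\dagger\mathcal R\Lambda=\eta r\Sigma\,(u,s)$. This forces $ru=0$, and $r=0$ is precisely (3.15).

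All terms of (3.4) have now been accounted for, and we have proved the following.

> **Theorem.** Let $d\ge3$. A charge of the form (3.1)–(3.3) is nilpotent on $\mathcal H_{\rm red}$ if and only if:
>
> 1. $u$ is closed and the metric obeys (3.10);
> 2. $Y=\frac{2m}{d-2}g$, $w=3\,\partial m/m+ku$ and $\partial_{[\mu}k\,u_{\nu]}=0$, where $s=\eta km$;
> 3. $z=m^{-2}$ obeys the mass equation (3.16);
> 4. $\mathcal D$ acts as $-K^\dagger K$ on $|\Lambda\rangle_\pm$ and as (3.11) on $|F\rangle_0$, with a function $U$ obeying (3.14) and (3.15).
>
> Wherever $u\neq0$, conditions 1–3 imply that such a $U$ exists and is unique.

In terms of oscillators, (2.4) shows that the supercharge term is
$$
\begin{aligned}
\boldsymbol\nabla={}&-iS^\mu\nabla_\mu+m\rho+\Big(\tfrac{\sqrt\eta\,s}{\kappa}-m\Big)\{\Pi,\rho\}+iw_\mu\{S^\mu,N_{\rm gh}N_\theta\}\\
&+\tfrac{i\sqrt\eta}{\kappa}\,u_\mu\big(\psi_i^\mu\bar\theta^i\rho\,\Pi-\Pi\,\rho\,\theta_i\bar\psi^{i\mu}\big),
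\end{aligned}\tag{3.17}
$$
with $N_\theta=\theta_i\bar\theta^i$ and $N_{\rm gh}=\gamma_i\partial_{\gamma_i}-\beta_i\partial_{\beta_i}$. The Hamiltonian is $\nabla^2$ plus an algebraic potential. Because the states are bilinear in the oscillators, this potential can be written as a quartic polynomial in them.

## 4 Massive graviton on curved spacetimes

### 4.1 Field equations and degrees of freedom

For $\Psi=|F\rangle_0+c|v\rangle_-$, the closure equation $\mathcal Q\Psi=0$ gives $v=-K^\dagger F$ and
$$
(P+KK^\dagger)F=0,\qquad \delta F=K\Lambda . \tag{4.1}
$$
These are the field equations and gauge symmetries of the action $\frac12\int\!\sqrt{-g}\,\langle F,(P+KK^\dagger)F\rangle$. Its two-derivative part is the sum of the linearized Einstein, Maxwell and Klein-Gordon actions. Setting $A=\varphi=0$ in the trace-reversed equation for $h$ leaves
$$
2\,\widetilde{(\delta{\rm Ric}-\lambda h)}_{\mu\nu}+m^2(h_{\mu\nu}-g_{\mu\nu}h)=0, \tag{4.2}
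$$
so the mass term always has the FP form.

Propagation is causal on every globally hyperbolic background allowed by the theorem. Both $P$ and $P_{\rm gh}$ are normally hyperbolic, and such operators have a well-posed Cauchy problem with propagation inside the light cone [16]. Solving $P_{\rm gh}\Lambda=K^\dagger F$ reaches the gauge $K^\dagger F=0$, in which (4.1) becomes $PF=0$. The gauge condition propagates because $P_{\rm gh}K^\dagger=K^\dagger P$.

The polarizations with null wave vector $p$ solve $\tilde hp=0=p\cdot A$, modulo $(2p_{(\mu}\varepsilon_{\nu)},p\Sigma,0)$. They are represented by a transverse traceless tensor, a transverse vector and $\varphi$. Their number is
$$
\tfrac{d(d-3)}2+(d-2)+1=\tfrac{(d+1)(d-2)}2 ,
$$
as required for a massive graviton. The pairing (2.5) is positive on them exactly when $\eta=+1$.

### 4.2 Einstein spaces

Let $R_{\mu\nu}=\lambda g_{\mu\nu}$ with any constant $\lambda$, and let $m$ be constant. Since $u\otimes u$ has rank at most one, (3.10) forces $u=0$, and then $w=0$. The mass equation reduces to $\tau=0$, that is
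$$
\eta s^2=\kappa^2m_\star^2,\qquad m_\star^2:=m^2-\frac{d-2}{d-1}\,\lambda . \tag{4.3}
$$
It follows that $n=2\lambda-m^2$, and (3.14) and (3.15) are solved by $U=n$. On every component, $\mathcal D$ equals $2\lambda-m^2$ minus the Lichnerowicz operator of the appropriate rank. The nilpotent charge is
$$
\boxed{\ \mathcal Q=c\,\big(\nabla^2+\boldsymbol R+2\lambda-m^2\big)-iS^\mu\nabla_\mu+m\rho+(m_\star-m)\{\Pi,\rho\}-Mb\ } \tag{4.4}
$$
with $\boldsymbol R=R_{\mu\nu\lambda\sigma}\,\psi^\mu_i\bar\psi^{i\nu}\psi^\lambda_j\bar\psi^{j\sigma}$. Several consequences follow.

- In $d=4$, (4.4) differs from the charge of [12] only by the term $(m_\star-m)\{\Pi,\rho\}$. Without it, (4.3) demands $\lambda=0$. This recovers the obstruction of [12] and explains why changing the Hamiltonian alone cannot remove it.

- For $m_\star\neq0$, the charge is unique in our class up to $\varphi\to-\varphi$. The shifts $\delta A=\partial\Sigma-m\varepsilon$ and $\delta\varphi=s\Sigma$ remove $A$ and $\varphi$ algebraically, leaving the FP theory (4.2). The positivity condition $\eta=+1$ is the Higuchi bound $m_\star^2>0$.

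- For $m_\star=0$, the charge commutes with $\Pi$ and restricts to $\ker\Pi$. In the gauge $A=0$ there remains the symmetry
$$
\delta h_{\mu\nu}=\tfrac2m\Big(\nabla_\mu\nabla_\nu+\tfrac{m^2}{d-2}g_{\mu\nu}\Big)\Sigma .
$$
The model is then a first-quantized partially massless graviton.

The theorem also allows a varying mass, which gives an independent check of (3.16). On Minkowski space $k$ is constant by (3.14), and (3.16) says
$$
\partial_\mu\partial_\nu z=\tau g_{\mu\nu},\qquad (d-2)\tau=1-\eta k^2/\kappa^2 .
$$
Now start directly from (4.2) with $m=m(x)$, and put $\pi_{\mu\nu}=h_{\mu\nu}-g_{\mu\nu}h$. The divergence gives $\partial^\mu(\pi_{\mu\nu}/z)=0$, and the trace then gives $(d-2)\pi^{\mu\nu}\partial_\mu\partial_\nu z=\pi^\mu{}_\mu$. This is the FP constraint $h=0$ precisely for masses of the above form with $k\neq0$.

### 4.3 Einstein-scalar backgrounds

Let $u=\partial\sigma$, where $(g,\sigma)$ solves the field equations of
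$$
\int\!\sqrt{-g}\,\Big[R-\eta\big(\tfrac12(\partial\sigma)^2+V(\sigma)\big)\Big].
$$
These equations are (3.10) with $\lambda=\eta V/(d-2)$, together with $\nabla^2\sigma=V'$. Choose a constant $k$ and
$$
m^2=m_0^2\,e^{-k\sigma},\qquad U=-m^2-\eta(\partial\sigma)^2-V'' .
$$
Then $\partial z=kzu$, so $E_{\mu\nu}=0$ identically, and (3.14) holds. The mass equation becomes a condition on the potential alone:
$$
kV'+\frac{2\eta}{d-2}V=(\kappa^2-\eta k^2)\,m_0^2\,e^{-k\sigma}. \tag{4.5}
$$
Equation (3.15) is automatic where $u\ne0$. On an open set where $\sigma$ is constant, it reduces to the derivative of (4.5) at $V'=0$. By continuity it holds everywhere.

For $k\neq0$ and $\eta k^2\ne\frac2{d-2}$, the general solution of (4.5) is
$$
V=V_0\exp\Big(-\frac{2\eta\,\sigma}{(d-2)k}\Big)+\frac{\kappa^2-\eta k^2}{\frac{2\eta}{d-2}-k^2}\;m_0^2\,e^{-k\sigma}, \tag{4.6}
$$
with $V_0$ arbitrary. Therefore **the charge is nilpotent on every solution of the Einstein-scalar theory with potential (4.6)**. No symmetry of the background is needed, and the Weyl tensor is unrestricted. The value $k=0$ allows a free massless scalar with a cosmological constant, with $m$ at the partially massless value.

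For $\eta=1$ and $k^2=\frac{2(d+N-2)}{N(d-2)}$ with integer $N\geq1$, the last term of (4.6) is $-(N-1)m^2$. The potential is then the one obtained by reducing Einstein gravity with a cosmological constant on a sphere $S^N$ of variable radius. The mass is that of the first Kaluza-Klein graviton (see [17] for constant radius). This agreement is a further check, but our construction does not need an integer $N$.

Two features distinguish these backgrounds from Einstein spaces.

- By (3.10), $R_{\mu\nu}\ell^\mu\ell^\nu=\frac\eta2(u\cdot\ell)^2$ for null $\ell$. Where $u\ne0$, positivity of the polarizations is therefore equivalent to the null energy condition, which takes the place of the Higuchi bound.

- In the gauge $A=0$ one has $\delta\varphi=u\cdot(\partial+w)\Sigma/m+s\Sigma$, so $\varphi$ is no longer removed by an algebraic shift. We do not claim equivalence to a two-derivative action for $h_{\mu\nu}$ alone, and there is no conflict with the restrictions on such actions found in [2].

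### 4.4 Cosmological backgrounds

With enough symmetry, no special potential is required. Take an FLRW metric with scale factor $a(t)$, Hubble rate $H$ and spatial curvature $\mathcal K$. Assume the strict null energy condition $\mathcal K/a^2-\dot H>0$ on a compact interval $[t_0,t_1]$. Then (3.10) holds with $\eta=1$, $u=\partial\sigma(t)$ and
$$
\dot\sigma=\sqrt{2(d-2)\big(\mathcal K/a^2-\dot H\big)}>0,\qquad \lambda=\dot H+(d-1)H^2+(d-2)\mathcal K/a^2 .
$$

Let $z$ and $k$ depend only on $t$. Then (3.12) holds, and $U$ exists because $u\neq0$. The spatial components of (3.16) give $\tau=-H(\dot z-k\dot\sigma z)$, and the mass equation is equivalent to
$$
\ddot z-(H+k\dot\sigma)\dot z-k(\ddot\sigma-H\dot\sigma)z=0, \tag{4.7}
$$
$$
z\dot\sigma\,\dot k=\kappa^2-k^2+\big(2(d-1)H-k\dot\sigma\big)(\dot z-k\dot\sigma z)+\big(k\ddot\sigma+(d-1)kH\dot\sigma-2\lambda\big)z . \tag{4.8}
$$
This is a regular system of ordinary differential equations for $z>0$. It has a local solution for any initial mass, however small.

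For a large enough initial mass, the solution covers the whole interval. To see this, write $z=\hat z/m_0^2$ and impose $\hat z=1$, $\dot{\hat z}=\kappa\dot\sigma$ and $k=\kappa$ at $t_0$. Equation (4.7) is linear in $\hat z$, and for $k\equiv\kappa$ its solution is
$$
\hat z_*=e^{\kappa(\sigma-\sigma(t_0))}>0 .
$$
By Grönwall's inequality there are constants $\delta\in(0,\kappa)$ and $C$, independent of $m_0$, with the following property. As long as $|k-\kappa|\le\delta$, one has $\hat z\ge\frac12\min\hat z_*$ and $|\hat z|+|\dot{\hat z}|\le C$.

In this strip, the right-hand side of (4.8) differs from $\kappa^2-k^2$ by at most $C'/m_0^2$, with $C'$ independent of $m_0$. On the edges $k=\kappa\pm\delta$ we have $\mp(\kappa^2-k^2)>\kappa\delta$. If $m_0^2>C'/(\kappa\delta)$, then $\dot k$ points into the strip on both edges. The solution stays in a compact subset of $\{\hat z>0\}$ and extends to $t_1$.

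Hence **every FLRW spacetime obeying the strict null energy condition admits a nilpotent charge with $\eta=+1$ on any compact time interval.** This includes the radiation and matter eras. For spatial transverse traceless modes, (3.11) reduces to $(\Delta_L-2\lambda+m^2)h=0$, which is the tensor equation of general relativity with a mass $m(t)$.

A closed-form example is flat power-law inflation, $a=t^q$ with $q>1$. Here $\sigma=\sqrt{2(d-2)q}\,\ln t$, and (4.5) is solved for all $t>0$ by
$$
k=\sqrt{\frac{2}{(d-2)q}},\qquad m^2=\frac{(d-2)q(q-1)}{t^2}=(d-2)\,\frac{\ddot a}{a}.
$$

## 5 Conclusions

We have shown that Ricci flatness is not required by the massive $\mathcal N=4$ spinning particle. One extra term in the supercharges makes the BRST charge nilpotent on every Einstein space, and the model then describes both the massive and the partially massless graviton. Within the class (3.1)–(3.3), nilpotency is equivalent to the conditions of the theorem in section 3.4. These admit non-Einstein backgrounds on which the graviton keeps its number of polarizations and propagates within the light cone of the metric.

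The result has definite limits. As in [11, 12], nilpotency holds on the reduced Hilbert space, and the spacetime theory is linear. We have not classified tensor-valued masses or deformations of the action of $\varepsilon_\mu$ on $h_{\mu\nu}$. Positivity has been established for the high-frequency polarizations, while long-wavelength stability must be studied for each background.

A natural application is the one-loop effective action. On Einstein spaces, the Hamiltonian in (4.4) formally gives $\det\Delta_2^{-1/2}\det\Delta_1^{1/2}\det\Delta_0^{1/2}$, where $\Delta_r=\Delta_L-2\lambda+m^2$ acts on symmetric tensors of rank $r$. This agrees with the field theory result [18], and suggests that the path integral of [13] applies unchanged in structure at $\lambda\neq0$. Since (3.11) is also of Laplace type, the same methods should extend to massive gravitons in a time-dependent universe.
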